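\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\g}{\mathsf{g}}
\newcommand{\gcl}{\mathsf{g}_{\mathrm{cl}}}
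\newcommand{\mucl}{\mu_{\mathrm{cl}}}
\newcommand{\GR}{\mathscr{G}_{\mathrm{R}}}

\begin{document}

\begin{frontmatter}
\title{Quasi-invariance groups of Gibbs cluster measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogachev and Daletskii proved that the distribution $\gcl$ of a Gibbs
cluster point process in $X=\RR^d$ is quasi-invariant under compactly
supported diffeomorphisms. We determine how far this group can be
enlarged among all non-singular measurable bijections $T$ of $X$. For
clusters of finite Fisher information, quasi-invariance holds for every
centre process of bounded intensity if and only if $\sqrt{J_T}-1$ and
$\min(1,|T-\id|)$ are square integrable, where $J_T$ is the Jacobian.
For Gibbs centres with a translation-invariant pair potential, the
displacement $T-\id$ may contain in addition an arbitrary vector field
of the homogeneous Sobolev space $\dot H^1$. Hard cores are allowed, the
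activity is arbitrary, and the Gibbs measure need not be unique.
Conversely, if the truncated correlations are integrable and $\gcl$ is
not Poisson, then these maps, composed with the affine symmetries of
$\gcl$, form the whole quasi-invariance group, and every other $T$ takes
$\gcl$ to a singular measure. The integration-by-parts formula is also
extended to $\dot H^1$.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:1}

Infinite systems of indistinguishable particles in $X=\RR^d$ are
described by probability measures on the space $\varGamma_X$ of locally
finite subsets of $X$. This space has no analogue of the Lebesgue
measure, so analysis on it must be built around the measure at hand, and
one first needs to know which transformations of $X$ preserve its null
sets. Quasi-invariance under the group $\Diff_0(X)$ of compactly
supported diffeomorphisms yields unitary representations of that group
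\cite{VGG}. It is also the starting point of the differential calculus
developed for Poisson and Gibbs measures by Albeverio, Kondratiev and
R\"ockner \cite{AKR1,AKR2}.

Bogachev and Daletskii carried this calculus over to \emph{cluster point
processes}, in which each point of a hidden configuration of centres is
replaced by an independent random cluster. They treated Poisson centres
in \cite{BD1}, Gibbs centres in \cite{BD2}, and general centres on
manifolds in \cite{BD3}. The quasi-invariance theorem of \cite{BD2}
states that the Gibbs cluster measure $\gcl$ is
$\Diff_0(X)$-quasi-invariant when the cluster law has a positive
density. Here, as in Bufetov's theorem on determinantal processes
\cite{Bu}, the transformations move finitely many particles.

For a Gaussian measure, the Cameron--Martin theorem identifies
\emph{all} admissible shifts and shows that the others give singular
measures. The analogous question is settled for the homogeneous Poisson
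measure. By Takahashi's theorem \cite{Ta}, a non-singular bijection $T$
with Jacobian $J_T$ leaves it quasi-invariant exactly when
\begin{equation}\label{eq:jac}
\int_X\bigl(\sqrt{J_T(x)}-1\bigr)^2\,\rd x<\infty;
\end{equation}
see \cite{DKR}, and \cite{Ne} for an earlier, smaller group. This
condition ignores the geometry of $X$, which clusters and interactions
do not. We know of no corresponding description for cluster or Gibbs
measures. The nearest results are the theorems of Mermin--Wagner type on
translation invariance of planar Gibbs measures \cite{FP,Ri}.

The purpose of this paper is to give such a description. Besides
\eqref{eq:jac}, it involves the condition
\begin{equation}\label{eq:disp}
\int_X\min\bigl(1,|Tx-x-w(x)|^2\bigr)\,\rd x<\infty
\end{equation}
for a suitable vector field $w$. We begin with arbitrary centres of
bounded intensity (Theorem~\ref{th:general}). If the cluster density is
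only assumed positive, the largest group for which the theorem of
\cite{BD2} always holds consists of the maps that move a set of finite
volume. For each cluster law of finite Fisher information, the largest
group is given by \eqref{eq:jac} and \eqref{eq:disp} with $w=0$.

Our main results concern Gibbs centres with a translation-invariant pair
potential, for instance a hard-core or Lennard--Jones potential. We
prove that $\gcl$ is quasi-invariant whenever \eqref{eq:jac} and
\eqref{eq:disp} hold with some $w$ in the homogeneous Sobolev space
$\dot H^1$ (Theorem~\ref{th:qi}). This is true at every activity and for
every Gibbs measure satisfying the Ruelle bound. We then prove the
converse (Theorem~\ref{th:dich} and Corollary~\ref{cor:class}). If the
truncated correlation functions are integrable and $\gcl$ is not
Poisson, then these maps, composed with the affine symmetries of $\gcl$,
are the only ones whose image measure is not singular to $\gcl$. No
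continuity of $T$ is assumed. It follows that Theorem~\ref{th:qi} is
optimal for $d\le2$, and optimal up to translations for $d\ge3$
(Corollary~\ref{cor:opt}).

The case $w=0$ combines the conditioning on centres used in
\cite{BD2,BD3} with Kakutani's theorem \cite{Ka}, in the spirit of Shepp
\cite{Sh}. For general $w$ the centres must move too. To move them we
borrow two devices from the Mermin--Wagner literature: the comparison of
two opposite deformations \cite{FP}, and the encoding of the rough part
of the potential in a subcritical bond percolation \cite{ISV,Ri}. They
lead to a Hellinger estimate valid in all dimensions, which also gives
the integration-by-parts formula (Section~\ref{sec:3.4}). For the
converse, we show that the orthogonal operator induced by $T$ on
$L^2(X)$ commutes with a smooth convolution up to a Hilbert--Schmidt
error. This forces $T$ to be close to a smooth map with square-integrable
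strain, to which the rigidity estimate of Friesecke, James and M\"uller
\cite{FJM} applies.

The converse for an individual measure uses decay of correlations, which
is known to hold at low activity. We do not know whether it remains true
for every Gibbs measure, for example at a critical point.

\section{Cluster measures and non-singular transformations}\label{sec:2}

This section fixes the assumptions on the clusters
(Section~\ref{sec:2.1}), introduces the classes of transformations
(Section~\ref{sec:2.2}), and collects the criteria of equivalence and
singularity that we need (Section~\ref{sec:2.3}). The Lebesgue measure
is denoted by $\lambda$, the $L^2$-norm by $\|\cdot\|$, and the operator
norm of a matrix by $|\cdot|$. We write
$\langle f,\gamma\rangle=\sum_{x\in\gamma}f(x)$. Constants $C$ may
change from line to line.

\subsection{Cluster point processes}\label{sec:2.1}

Let $\eta$ be a probability measure on
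$\mathfrak X=\bigsqcup_{n\ge0}X^n$ whose restriction to $X^n$ has a
symmetric density $h_n$. Put $\psi_n=\sqrt{h_n}$. Let $N$ be the number
of points of the cluster $\bar y\in\mathfrak X$, and let $\eta_x$ be the
law of $\bar y+x$. Given a probability measure $\mu$ on $\varGamma_X$,
draw $\gamma$ from $\mu$ and then independent clusters with laws
$\eta_x$, $x\in\gamma$. The law of their union is the \emph{cluster
measure} $\mucl$. We always suppose that $\mu$ has \emph{bounded
intensity}, that is, $\int\gamma(B)\,\mu(\rd\gamma)\le C\lambda(B)$ for
all Borel sets $B$.

We use three increasingly strong conditions, in which $\nabla_1$ is the
weak gradient in $y_1$.
\begin{itemize}
\item[(C0)] $0<\EE N<\infty$, and each $h_n$ is either positive a.e.\ or
zero a.e.
\item[(C1)] In addition,
$\sum_n n^2\int_{X^n}(\psi_n^2+|\nabla_1\psi_n|^2)\,\rd\bar y<\infty$.
\item[(C2)] In addition,
$\sum_n n^2\int_{X^n}|y_1|^2|\nabla_1\psi_n|^2\,\rd\bar y<\infty$.
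\end{itemize}
Under (C0), $\mucl$ is concentrated on $\varGamma_X$ and has bounded
intensity.

\begin{example}
Suppose that $0<\EE N^2<\infty$ and that, given $N$, the points of the
cluster are i.i.d. Then (C2) holds if their density is Gaussian, or
proportional to $(1+|y|^2)^{-t}$ with any $t>d/2$.
\end{example}

\subsection{Classes of transformations}\label{sec:2.2}

A \emph{non-singular transformation} is a bimeasurable bijection $T$ of
$X$, defined up to null sets, such that $T$ and $T^{-1}$ preserve null
sets. Its Jacobian $J_T$ is defined by $\lambda(TB)=\int_BJ_T\,\rd x$.
The formula $U_Tf=\sqrt{J_T}\,(f\circ T)$ defines an orthogonal operator
on the real space $L^2(X)$. Since
\[
\sqrt{J_{S\circ T}}-1=U_T(\sqrt{J_S}-1)+(\sqrt{J_T}-1),
\]
the transformations satisfying \eqref{eq:jac} form a group
$\mathfrak A$.

The map $T$ acts on configurations pointwise, and $T_*\nu$ denotes the
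image of a measure $\nu$.\footnote{A priori $T\gamma$ need not be
locally finite, so we use the space of all countable configurations,
with the $\sigma$-algebra generated by the counts $\gamma(B)$. All
measures below have $\sigma$-finite absolutely continuous intensities.
Hence null sets of $X$ play no role, and sums over tuples of points are
measurable on a set of full measure.} We say that $T$ leaves $\nu$
\emph{quasi-invariant} if $T_*\nu\sim\nu$.

Let $\Vect_0(X)$ be the space of smooth compactly supported vector
fields. Let $\dot H^1$ be the space of vector fields
$w\in H^1_{\mathrm{loc}}$ with $\nabla w\in L^2$ and, if $d\ge3$, with
$w\in L^{2d/(d-2)}$. We recall two classical facts (see
\cite[\S\,2.2]{CF}).
\begin{itemize}
\item[(D1)] Every field in $H^1_{\mathrm{loc}}$ with square-integrable
gradient differs by a constant from an element of $\dot H^1$.
\item[(D2)] For every $w\in\dot H^1$ there are $w_n\in\Vect_0(X)$ with
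$\nabla w_n\to\nabla w$ in $L^2$ and $w_n\to w$ in $L^2_{\mathrm{loc}}$.
\end{itemize}
Define the following classes of non-singular transformations:
\begin{align*}
\GG_0&=\{T:\ \lambda\{x:Tx\ne x\}<\infty\},\\
\GG_1&=\{T\in\mathfrak A:\ \text{\eqref{eq:disp} holds with }w=0\},\\
\GG_2&=\{T\in\mathfrak A:\ \text{\eqref{eq:disp} holds with some }
w\in\dot H^1\}.
\end{align*}
Then
$\Diff_0(X)\subset\GG_0\subset\GG_1\subset\GG_2\subset\mathfrak A$.

\subsection{Criteria of equivalence and singularity}\label{sec:2.3}

The Hellinger distance between probability measures is given by
$\HH^2(P,Q)=\int(\sqrt{\rd P}-\sqrt{\rd Q})^2$. It is a complete metric
for convergence in total variation, and it does not increase under
measurable maps or Markov kernels. Its square is jointly convex, and is
subadditive on product measures. Kakutani's theorem \cite{Ka} states
that $\bigotimes P_i\sim\bigotimes Q_i$ if $P_i\sim Q_i$ for all $i$ and
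$\sum\HH^2(P_i,Q_i)<\infty$.

\begin{lemma}\label{lm:one}
For every non-singular transformation $S$,
\[
\HH^2(S_*\eta,\eta)\le\sum_{n\ge1}n^2\|U_S\psi_n-\psi_n\|^2,
\]
where $U_S$ acts in the variable $y_1$.
\end{lemma}

\begin{proof}
The left-hand side equals $\HH^2(\eta,S^{-1}_*\eta)$. On $X^n$, the
square root of the density of $S^{-1}_*\eta$ is $U_1\cdots U_n\psi_n$,
where $U_i$ is $U_S$ acting in $y_i$. These operators are isometries, so
$\|U_1\cdots U_n\psi_n-\psi_n\|\le\sum_i\|U_i\psi_n-\psi_n\|$. By
symmetry the $n$ terms are equal.
\end{proof}

\begin{lemma}\label{lm:test}
Let $P$ and $Q$ be probability measures that are not mutually singular,
and let $D$ and $W\ge1$ be measurable, a.e.\ finite functions on $X^m$.
Suppose that for every bounded $f$ vanishing outside a bounded set on
which $D$ and $W$ are bounded, there is a random variable $L$ with
\[
\EE_PL^2\le C\int f^2W,\qquad
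\EE_Q\Bigl(L-\int fD\Bigr)^2\le C\int f^2W,
\]
where $C$ does not depend on $f$. Then $\int D^2/W<\infty$.
\end{lemma}

\begin{proof}
Take $f=\mathbf 1_ED/W$ with $E$ such a set, and put $b=\int_ED^2/W$.
Chebyshev's inequality gives $P(L>b/2)\le4C/b$ and
$Q(L\le b/2)\le4C/b$. If $b$ could be arbitrarily large, $P$ and $Q$
would be mutually singular.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $\nu$ be a probability measure on $\varGamma_X$ with bounded
intensity function $\varrho$, such that
$\Var_\nu\langle f,\gamma\rangle\le C\|f\|^2$ for
$f\in L^1\cap L^\infty$. If $T_*\nu$ and $\nu$ are not mutually
singular, then
\begin{equation}\label{eq:linear}
\int_X\frac{(J_T\,\varrho\circ T-\varrho)^2}{1+J_T}\,\rd x<\infty.
\end{equation}
In particular, $T\in\mathfrak A$ if $\varrho$ is a positive constant.
\end{corollary}

\begin{proof}
Under $T^{-1}_*\nu$, the variable $\langle f,\gamma\rangle$ has mean
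$\int fJ_T\,\varrho\circ T$ and variance at most $C\int f^2J_T$. Apply
Lemma~\ref{lm:test} with $P=\nu$, $Q=T^{-1}_*\nu$ and
$L=\langle f,\gamma\rangle-\int f\varrho$. For the last claim, note that
$(\sqrt t-1)^2\le(t-1)^2/(1+t)$.
\end{proof}

\section{Quasi-invariance and integration by parts without compact
supports}\label{sec:3}

We first keep the centres fixed (Section~\ref{sec:3.1}). In
Section~\ref{sec:3.2} we estimate the cost of deforming a Gibbs
configuration of centres. This estimate yields quasi-invariance under
$\GG_2$ (Section~\ref{sec:3.3}) and the integration-by-parts formula
(Section~\ref{sec:3.4}).

\subsection{Arbitrary centres}\label{sec:3.1}

\begin{theorem}\label{th:general}
Let $T$ be a non-singular transformation.

\textup{(a)} We have $T_*\mucl\sim\mucl$ for all $\mu$ of bounded
intensity and all $\eta$ satisfying \textup{(C0)} if and only if
$T\in\GG_0$.

\textup{(b)} Fix $\eta$ satisfying \textup{(C1)}. Then
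$T_*\mucl\sim\mucl$ for all $\mu$ of bounded intensity if and only if
$T\in\GG_1$.

In both parts, necessity holds already if $\mu$ ranges over Poisson
measures.
\end{theorem}

\begin{proof}
Write $u(x)=Tx-x$ and $J=J_T$.

\emph{Sufficiency.} By (C0), $T_*\eta_x\sim\eta_x$ for all $x$. It is
enough to prove
\begin{equation}\label{eq:kak}
\int_X\HH^2(T_*\eta_x,\eta_x)\,\rd x<\infty.
\end{equation}
Indeed, $\sum_{x\in\gamma}\HH^2(T_*\eta_x,\eta_x)$ is then finite for
$\mu$-a.a.\ $\gamma$. Kakutani's theorem gives equivalence conditionally
on the centres, and equivalence survives taking the union of the
clusters and averaging over $\gamma$.

In case (a), the set $E=\{u\ne0\}$ is $T$-invariant, and $T_*\eta_x$
agrees with $\eta_x$ on the clusters that avoid $E$. Hence
\begin{equation}\label{eq:hit}
\HH^2(T_*\eta_x,\eta_x)\le2\eta_x\{\bar y\text{ meets }E\},
\end{equation}
and the integral in \eqref{eq:kak} is at most $2\lambda(E)\,\EE N$.

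In case (b), apply Lemma~\ref{lm:one} to $S(y)=T(x+y)-x$, integrate in
$x$, and take $x+y_1$ as a new variable. The integral in \eqref{eq:kak}
is at most
\begin{multline*}
\sum_nn^2\int_X\int_{X^n}
\bigl(\sqrt{J(x)}\,\psi_n(y_1+u(x),y_2,\dots,y_n)-\psi_n(\bar y)\bigr)^2
\,\rd\bar y\,\rd x\\
\le2\sum_nn^2\int_X\Bigl((\sqrt J-1)^2\|\psi_n\|^2
+\min\bigl(4\|\psi_n\|^2,|u|^2\|\nabla_1\psi_n\|^2\bigr)\Bigr)\rd x,
\end{multline*}
which is finite by (C1).

\emph{Necessity.} Let $\EE N^2<\infty$, and let $\mu$ be Poisson with a
bounded intensity function $\theta$. Then $\mucl$ has intensity
$\varrho=\theta*k$, where $k\in L^1$ is the intensity of one cluster,
and
\[
\Var\langle f,\gamma\rangle
=\int_X\theta(x)\int_{\mathfrak X}\Bigl(\sum_if(x+y_i)\Bigr)^2
\eta(\rd\bar y)\,\rd x\le\|\theta\|_\infty\,\EE N^2\,\|f\|^2.
\]
Corollary~\ref{cor:linear} with $\theta=1$ shows that
$\int(J-1)^2/(1+J)<\infty$. Thus $T\in\mathfrak A$ and
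$\lambda\{J<1/2\}<\infty$. For general $\theta$, since $\varrho$ is
bounded, \eqref{eq:linear} now gives
\begin{equation}\label{eq:bilinear}
(\theta*k)\circ T-\theta*k\in L^2.
\end{equation}
By linearity this holds for all complex $\theta\in L^\infty$. Put
\[
\varOmega(\xi)=\int_X\bigl(1-\cos(\xi\cdot u(x))\bigr)\,\rd x.
\]

In case (b), take $\theta(x)=\re^{\mathrm i\xi\cdot x}$. The Fourier
transform of $k$ does not vanish near the origin, so $\varOmega$ is
finite there. It is therefore bounded on some bounded set $K$ of
positive measure. The function
$a\mapsto\int_K(1-\cos(\xi\cdot a))\,\rd\xi$ is continuous and positive
for $a\ne0$, has a positive definite Hessian at $0$, and tends to
$\lambda(K)$ at infinity. So it is at least a positive multiple of
$\min(1,|a|^2)$. Integrating $\varOmega$ over $K$ gives $T\in\GG_1$.

In case (a), take $N\equiv1$. Then $k$ is an arbitrary positive
probability density, so \eqref{eq:bilinear} extends to all $k\in L^1$.
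The $L^2$-norm of the function in \eqref{eq:bilinear} is a finite
seminorm in each of $\theta$ and $k$, lower semicontinuous by Fatou's
lemma. By Baire's theorem and the uniform boundedness principle, it is
at most $C\|\theta\|_\infty\|k\|_{L^1}$. Choose
$\theta(x)=\re^{\mathrm i\xi\cdot x}$ and $k=\theta k_0$, where $k_0$ is
a probability density. Then $\theta*k=\theta$, so $\varOmega$ is bounded
on $\RR^d$. Averaging over a centred Gaussian $\xi$ with covariance $tI$
gives $\int(1-\re^{-t|u|^2/2})\,\rd x\le C$. Letting $t\to\infty$, we
obtain $T\in\GG_0$.
\end{proof}

\begin{remark}
By \eqref{eq:hit} and the Borel--Cantelli lemma, sufficiency in (a) only
requires that a.s.\ finitely many clusters meet $E$. For
$T\in\Diff_0(X)$ this is true of every locally finite cluster process,
which recovers the quasi-invariance theorem of \cite{BD2}.
\end{remark}

\subsection{Deformations of the Gibbs measure}\label{sec:3.2}

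For the rest of the paper, $\eta$ satisfies (C2), and the centres have a
distribution $\g\in\GR(z,V)$. This means that $\g$ is a Gibbs measure
with activity $z>0$ and pair potential $V(x-y)$ whose correlation
functions obey the Ruelle bound $\kappa_n\le R^n$ (see the Appendix). We
impose the following condition.
\begin{itemize}
\item[(V)] The function $V:X\to(-\infty,+\infty]$ is even, Borel,
bounded below, and continuous at almost every point. Outside some ball
it is $C^2$, and there
$|\nabla^jV(a)|\le C|a|^{-d-\varepsilon-j}$ for $j=0,1,2$ and some
$\varepsilon>0$.
\end{itemize}
All four examples of potentials in \cite[Appendix]{BD2} satisfy (V), as
does $V=0$. In this section $\g$ need not be translation invariant or
extreme. Put $\beta=d+2+\varepsilon$.

\begin{lemma}\label{lm:minorant}
For every $\delta>0$ there are $\ell>0$ and an even $C^2$-function $s$,
with $0\le s\le\re^{-V/2}$, that have the following properties. The
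function $p=1-s^2\re^V$, set equal to $0$ where $V=+\infty$, vanishes
for $|a|\ge\ell$ and satisfies $\int p\le\delta$. Moreover, if
$k\in\ZZ_+$ and $|b|\le(|a|+k\ell)/2$, then
\begin{equation}\label{eq:second}
|s(a)^2-s(a+b)s(a-b)|\le C(1+k)^\beta(1+|a|)^{-\beta}|b|^2.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\ell$ so that $V$ is $C^2$ for $|a|>\ell/4$. Take the infimum of
$\re^{-V/2}$ over the open ball of radius $2/j$ about each point, and
convolve it with an even mollifier supported in the ball of radius
$1/j$. The resulting smooth even functions $s_j$ satisfy
$0\le s_j\le\re^{-V/2}$ and converge to $\re^{-V/2}$ at each continuity
point of $V$. Let $0\le\chi\le1$ be smooth and even, equal to $1$ for
$|a|\le\ell/2$ and to $0$ for $|a|\ge\ell$. Set
$s=\chi s_j+(1-\chi)\re^{-V/2}$. By dominated convergence,
$\int p\le\delta$ for large $j$.

The function $s$ is bounded, and
$|\nabla s|^2+|\nabla^2s|\le C(1+|a|)^{-\beta}$. Taylor's formula for
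the even function $t\mapsto s(a+tb)s(a-tb)$ bounds the left-hand side of
\eqref{eq:second} by $C|b|^2\sup_{|t|\le1}(1+|a+tb|)^{-\beta}$. Finally,
$|a|\le2|a+tb|+k\ell$ for $|t|\le1$.
\end{proof}

By Lemma~\ref{lm:corr} in the Appendix, there is $R_1\ge R$ such that
\begin{equation}\label{eq:corr}
\kappa_n(x_1,\dots,x_n)\le R_1^n\,\re^{-V(x_1-x_2)},\qquad n\ge2.
\end{equation}
Fix $\ell$, $s$ and $p$ corresponding to $\delta=1/(2R_1)$. Draw
$\gamma$ from $\g$, and join each pair $\{x,y\}\subset\gamma$ by a
\emph{bond}, independently, with probability $p(x-y)$. Let $\PP$ be the
law of the resulting graph.

A \emph{chain} of length $k$ is a sequence of $k+1$ distinct points in
which consecutive points are joined by bonds. The mean number of such
chains starting in a set $B$ is at most $R^{k+1}\delta^k\lambda(B)$.
Hence a.s.\ all connected components are finite. We call them
\emph{molecules}. For $x\in\gamma$, let $x^*$ be the lexicographically
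least point of the molecule of $x$, called its \emph{root}.

Given a vector field $w$, let $\varTheta$ be the map that moves each
point $x$ to $x+w(x^*)$ and keeps the bonds. Thus every molecule is
translated rigidly.

\begin{proposition}\label{pr:molecules}
There is a constant $C$ such that, for all $w\in\Vect_0(X)$ with
$\sup|\nabla w|\le1/2$,
\[
\HH^2(\varTheta_*\PP,\PP)+\EE\sum_{x\in\gamma}|w(x)-w(x^*)|^2
\le C\|\nabla w\|^2.
\]
\end{proposition}

\begin{proof}
We shall use the elementary inequality
\begin{equation}\label{eq:shift}
\int_X|w(x+a)-w(x)|^2\,\rd x\le|a|^2\|\nabla w\|^2.
\end{equation}
Every $x$ is joined to $x^*$ by a chain. Sum over all chains, and
integrate first over their common translation. This bounds the second
term in the proposition by
$\sum_kR^{k+1}\delta^k(k\ell)^2\|\nabla w\|^2\le C\|\nabla w\|^2$.

To treat the first term, define
\begin{multline}\label{eq:Y}
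Y=\sum_{x\in\gamma:\,x=x^*}
\Bigl(1-\det\bigl(I-(\nabla w(x))^2\bigr)^{1/2}\Bigr)_+\\
+\sum_{\{x,y\}\subset\gamma:\,x^*\ne y^*}
\Bigl(1-\frac{s(a+b)s(a-b)}{s(a)^2}\Bigr)_+,
\end{multline}
where $a=x-y$ and $b=w(x^*)-w(y^*)$. Almost surely $s(a)>0$ for all
pairs not joined by a bond, so $Y$ is well defined.

\emph{Step 1: $\HH^2(\varTheta_*\PP,\PP)\le4\EE Y$.} For an integer $L$,
let $\varTheta^L_\pm$ translate each molecule of at most $L$ points by
$\pm w(x^*)$ and fix the other molecules. Define $Y_L$ by \eqref{eq:Y},
with $w$ and $\nabla w$ replaced by zero at the roots of molecules of
more than $L$ points. Let $B$ be a ball containing the support of $w$,
and $\varLambda$ a ball containing the $L\ell$-neighbourhood of $B$. The
diffeomorphisms $\id\pm w$ map $B$ onto itself. Hence a molecule that
moves lies in $\varLambda$ both before and after the move.

Condition on the points outside $\varLambda$ and on the bonds between
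them. There remain the points $x_1,\dots,x_n\in\varLambda$ and the set
$G$ of bonds with at least one end in $\varLambda$. By the DLR equation,
their conditional density is
\[
q=\mathrm{const}\cdot\frac{z^n}{n!}
\prod_{\{x,y\}\in G}(\re^{-V}-s^2)(x-y)
\prod_{\{x,y\}\notin G}s(x-y)^2,
\]
where both products run over pairs that meet $\varLambda$.

For fixed $n$ and $G$, the map $\varTheta^L_\pm$ is a bijection of the
set of those $(x_i)\in\varLambda^n$ for which all bonds are shorter than
$\ell$. Parametrize each molecule by its root and by the positions of
its other points relative to the root. In these coordinates only the
roots move, so the Jacobian is $\prod\det(I\pm\nabla w(x^*))$, the
product being over molecules of at most $L$ points. Let $q_\pm$ be
$q\circ\varTheta^L_\pm$ multiplied by this Jacobian. It is the
conditional density of $(\varTheta^L_\pm)^{-1}_*\PP$.

Pairs within one molecule contribute the same factors to $q$ and to
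$q_\pm$. Therefore the inequality $\prod t_i\ge1-\sum(1-t_i)_+$, valid
for $t_i\ge0$, gives $\sqrt{q_+q_-}\ge q\,(1-Y_L)_+$ on $\{q>0\}$.
Consequently,
\[
\sqrt{qq_+}+\sqrt{qq_-}\ge2q^{1/2}(q_+q_-)^{1/4}
\ge2q\bigl(1-\min(1,Y_L)\bigr).
\]
Integrating and then averaging over the conditioning, we find
\[
\HH^2\bigl((\varTheta^L_+)_*\PP,\PP\bigr)
+\HH^2\bigl((\varTheta^L_-)_*\PP,\PP\bigr)\le4\,\EE\min(1,Y_L).
\]
Only finitely many molecules meet $B$. So almost surely
$\varTheta^L_+$ agrees with $\varTheta$, and $Y_L=Y$, for all large $L$.
Letting $L\to\infty$ completes Step~1.

\emph{Step 2: $\EE Y\le C\|\nabla w\|^2$.} A term of the first sum in
\eqref{eq:Y} is at most $C|\nabla w(x)|^2$, so that sum has mean at most
$CR\|\nabla w\|^2$.

In a term of the second sum, $x$ and $y$ are joined to their roots by
disjoint chains, of total length $k$ say, and $\{x,y\}$ is not a bond.
The latter event has conditional probability $s(a)^2\re^{V(a)}$. This
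factor cancels both the denominator in \eqref{eq:Y} and the factor
$\re^{-V(a)}$ in the bound \eqref{eq:corr} for the $k+2$ points
involved. Also $|x^*-y^*|\le|a|+k\ell$, so \eqref{eq:second} applies to
$b$. Integrate over the common translation using \eqref{eq:shift}, and
then over the $k$ bond vectors. There are $k+1$ ways to split $k$
between the two chains, so the mean of the second sum is at most
\[
C\|\nabla w\|^2\sum_{k\ge0}(1+k)^{\beta+1}R_1^{k+2}\delta^k
\int_X\frac{(|a|+k\ell)^2}{(1+|a|)^\beta}\,\rd a.
\]
The series converges because $\beta>d+2$ and $R_1\delta=1/2$.
\end{proof}

\subsection{$\GG_2$-quasi-invariance}\label{sec:3.3}

\begin{proposition}\label{pr:hell}
There is a constant $C$ such that, for all $w\in\Vect_0(X)$ with
$\sup|\nabla w|\le1/2$,
\[
\HH\bigl((\id+w)_*\gcl,\gcl\bigr)\le C\|\nabla w\|.
\]
\end{proposition}

\begin{proof}
Put $\varphi=\id+w$. We first show that
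\begin{equation}\label{eq:strain}
\int_X\HH^2(\varphi_*\eta_x,\eta_{\varphi(x)})\,\rd x
\le C\|\nabla w\|^2.
\end{equation}
The integrand equals $\HH^2(S_*\eta,\eta)$, where $S=\id+w_x$ and
$w_x(y)=w(x+y)-w(x)$. The Jacobian $J_S$ is bounded, and
$|\sqrt{J_S(y)}-1|\le C|\nabla w(x+y)|$. For $0\le t\le1$, the
substitution $y'=y+tw_x(y)$ has Jacobian at least $2^{-d}$. Moreover,
$|w_x(y')-w_x(y)|\le|w_x(y)|/2$, so $|w_x(y)|\le2|w_x(y')|$. Integrating
$\nabla_1\psi_n$ along the segment from $y_1$ to $S(y_1)$ therefore
gives
\[
\|U_S\psi_n-\psi_n\|^2\le C\int_{X^n}
\bigl(|w_x(y_1)|^2|\nabla_1\psi_n|^2
+|\nabla w(x+y_1)|^2\psi_n^2\bigr)\,\rd\bar y,
\]
first for smooth $\psi_n$ and then by approximation. Now
\eqref{eq:strain} follows from Lemma~\ref{lm:one}, \eqref{eq:shift} and
(C2). Lemma~\ref{lm:one} also gives
$\HH(\eta_x,\eta_{x'})\le C|x-x'|$.

Let $\nu$ be the cluster measure whose centres are the vertices of a
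graph with law $\varTheta_*\PP$. Attaching clusters is a Markov kernel,
so $\HH(\nu,\gcl)\le\HH(\varTheta_*\PP,\PP)$. Conditioning on the
undeformed graph, and using convexity and subadditivity, we get
\begin{align*}
\HH^2(\varphi_*\gcl,\nu)
&\le\EE\sum_{x\in\gamma}\HH^2(\varphi_*\eta_x,\eta_{x+w(x^*)})\\
&\le2R\int_X\HH^2(\varphi_*\eta_x,\eta_{\varphi(x)})\,\rd x
+C\,\EE\sum_{x\in\gamma}|w(x)-w(x^*)|^2.
\end{align*}
It remains to apply \eqref{eq:strain} and
Proposition~\ref{pr:molecules}.
\end{proof}

\begin{lemma}\label{lm:limit}
Let $w_n\in\Vect_0(X)$ satisfy $\sup|\nabla w_n|\le1/5$. Suppose that
$\nabla w_n$ converges in $L^2$ and that $w_n\to w$ locally uniformly.
Then $(\id+w)^{-1}_*\gcl\ll\gcl$.
\end{lemma}

\begin{proof}
Put $\varphi_n=\id+w_n$ and $\nu_n=(\varphi_n^{-1})_*\gcl$. By
Theorem~\ref{th:general}(a), $\nu_n\ll\gcl$. The field
$\varphi_m\circ\varphi_n^{-1}-\id=(w_m-w_n)\circ\varphi_n^{-1}$ belongs
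to $\Vect_0(X)$, and its gradient is bounded by
$\frac25\cdot\frac54=\frac12$. Proposition~\ref{pr:hell} gives
\[
\HH(\nu_n,\nu_m)
=\HH\bigl((\varphi_m\circ\varphi_n^{-1})_*\gcl,\gcl\bigr)
\le C\|\nabla w_m-\nabla w_n\|.
\]
So $\nu_n$ converges in total variation to some $\nu\ll\gcl$. On the
other hand, $\varphi_n^{-1}\gamma\to(\id+w)^{-1}\gamma$ vaguely for
every $\gamma\in\varGamma_X$. Hence $\nu=(\id+w)^{-1}_*\gcl$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{th:qi}
Let $V$ satisfy \textup{(V)}, let $z>0$ and $\g\in\GR(z,V)$ be
arbitrary, and let $\eta$ satisfy \textup{(C2)}. Then $T_*\gcl\sim\gcl$
for every $T\in\GG_2$.
\end{theorem}

\begin{proof}
Take $w$ as in \eqref{eq:disp} and $w_n$ as in (D2). Let $\chi$ be a
smooth compactly supported probability density, spread out so widely
that $\|\chi\|\sup_n\|\nabla w_n\|\le1/6$. By \eqref{eq:shift},
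$w-\chi*w\in L^2$, so \eqref{eq:disp} also holds for $\chi*w$. Replacing
$w$ and $w_n$ by their convolutions with $\chi$, we may assume that $w$
is smooth, that $\sup|\nabla w_n|\le1/6$, and that $w_n\to w$ locally
uniformly. Put $\varphi=\id+w$ and $\varphi_n=\id+w_n$.
Lemma~\ref{lm:limit} gives $\varphi^{-1}_*\gcl\ll\gcl$.

The fields $\varphi_n^{-1}-\id\in\Vect_0(X)$ converge locally uniformly
to $\varphi^{-1}-\id$. Their gradients are $A_n\circ\varphi_n^{-1}$,
where $A_n=(I+\nabla w_n)^{-1}-I$ is bounded by $1/5$ and converges in
$L^2$. The operators $f\mapsto f\circ\varphi_n^{-1}$ are uniformly
bounded on $L^2$ and converge strongly, as is seen by testing on
continuous $f$ with compact support. So these gradients converge in
$L^2$, and Lemma~\ref{lm:limit} gives $\varphi_*\gcl\ll\gcl$. Thus
$\varphi_*\gcl\sim\gcl$.

Finally, $\varphi\in\mathfrak A$, so
$T_1=T\circ\varphi^{-1}\in\mathfrak A$. Since
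$T_1(\varphi x)-\varphi x=Tx-x-w(x)$ and $J_\varphi$ is bounded, we have
$T_1\in\GG_1$. Theorem~\ref{th:general}(b) now yields
$T_*\gcl=(T_1)_*\varphi_*\gcl\sim\gcl$.
\end{proof}

\begin{remark}
The measure $\g$ itself need not be quasi-invariant even under
$\Diff_0(X)$, as the hard-core potential shows.
\end{remark}

\subsection{Integration by parts along fields in $\dot H^1$}
\label{sec:3.4}

Let $\mathcal{FC}(\varGamma_X)$ consist of the functions
$F(\gamma)=f(\langle\phi_1,\gamma\rangle,\dots,
\langle\phi_k,\gamma\rangle)$ with $f\in C_b^\infty(\RR^k)$ and
$\phi_i\in C_0^\infty(X)$. Write $\nabla_xF(\gamma)$ for the gradient
with respect to the point $x\in\gamma$. In \cite{BD2} the following
formula is obtained for $v\in\Vect_0(X)$.

\begin{theorem}\label{th:ibp}
Under the hypotheses of Theorem~\textup{\ref{th:qi}}, there is a
constant $C$ with the following property. For every $v\in\dot H^1$ there
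is $B^v\in L^2(\varGamma_X,\gcl)$, of norm at most $C\|\nabla v\|$, such
that
\begin{equation}\label{eq:ibp}
\int_{\varGamma_X}\sum_{x\in\gamma}\nabla_xF(\gamma)\cdot v(x)\,
\gcl(\rd\gamma)=-\int_{\varGamma_X}FB^v\,\rd\gcl,
\qquad F\in\mathcal{FC}(\varGamma_X).
\end{equation}
\end{theorem}

\begin{proof}
First let $v\in\Vect_0(X)$, and put $\nu_t=(\id+tv)_*\gcl$. By the
Cauchy--Schwarz inequality,
\[
\Bigl|\int F\,\rd\nu_t-\int F\,\rd\gcl\Bigr|
\le\HH(\nu_t,\gcl)\bigl(\|F\|_{L^2(\nu_t)}+\|F\|_{L^2(\gcl)}\bigr).
\]
Divide by $t$ and let $t\downarrow0$. Dominated convergence and
Proposition~\ref{pr:hell} bound the modulus of the left-hand side of
\eqref{eq:ibp} by $C\|\nabla v\|\,\|F\|_{L^2(\gcl)}$. Since $\gcl$ has
bounded intensity, that side is continuous in
$v\in L^2_{\mathrm{loc}}$ for fixed $F$. By (D2), the bound extends to
$\dot H^1$. The Riesz representation theorem provides $B^v$.
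\end{proof}

\section{The quasi-invariance group}\label{sec:4}

We now prove the converse of Theorem~\ref{th:qi}.
Sections~\ref{sec:4.1} and~\ref{sec:4.2} turn non-singularity of
$T_*\gcl$ into a statement about the operator $U_T$.
Section~\ref{sec:4.3} extracts its geometric content, and
Section~\ref{sec:4.4} concludes.

Call a function $K$ on $X^n$ \emph{summable} if it is invariant under
simultaneous translation of its arguments and
$K(0,\cdot)\in L^1(X^{n-1})$. For $n=1$ this means that $K$ is constant.
Let $\tau_n$ and $c_n$ be the truncated correlation functions of $\g$
and $\gcl$, respectively (see the Appendix). In addition to (V) and
(C2), we assume the following.
\begin{itemize}
\item[(M)] The measure $\g$ is translation invariant and ergodic. For
some $m\ge2$, the functions $\tau_1,\dots,\tau_{2m}$ are summable,
$\EE N^{2m}<\infty$, and $c_m$ is not a.e.\ zero.
\end{itemize}
We take $m$ minimal, so that $c_j=0$ for $2\le j<m$. By
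Lemma~\ref{lm:cum}, the functions $c_1,\dots,c_{2m}$ are summable. Write
$\rho=c_1>0$.

\subsection{Polynomial statistics}\label{sec:4.1}

A \emph{weight} on $X^j$ is a finite sum of products
$\prod_{B\in\pi}K_B(x_B)$. Here $\pi$ is a partition of $\{1,\dots,j\}$,
$x_B=(x_i)_{i\in B}$, and each $K_B$ is non-negative and summable. In
particular, weights on $X$ are constants, and weights on $X^2$ have the
form $C+K(x_1-x_2)$ with $K\in L^1$.

For $A\subset\{1,\dots,j\}$, let $\gamma^{(A)}$ be the counting measure
on the tuples $(x_i)_{i\in A}$ of distinct points of $\gamma$. If $f$ is
a bounded function on $X^j$ that vanishes outside $E^j$ for some $E$
with $\lambda(E)<\infty$, put
\[
I_j(f)(\gamma)=\sum_{A\subset\{1,\dots,j\}}
\int f\,\rd\bigl(\gamma^{(A)}\otimes(-\rho\lambda)^{\otimes A^c}\bigr).
\]
For a constant $f$ we set $I_0(f)=f$.

\begin{lemma}\label{lm:var}
Under $\gcl$, we have $\EE I_j(f)=0$ for $1\le j<m$, and
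$\EE I_m(f)=\int fc_m$. For each $1\le j\le m$ there is a weight $W_j$
such that $\Var I_j(f)\le\int f^2W_j$ for all $f$.
\end{lemma}

\begin{proof}
Expand the correlation functions in truncated ones. The terms
$-\rho\lambda$ cancel all partitions that contain a singleton. Thus
$\EE I_j(f)$ is the sum of $\int f\prod_{B\in\pi}c_{|B|}(x_B)$ over the
partitions $\pi$ without singletons. The stated means follow from the
minimality of $m$.

For the second moment, take two copies $x,x'$ of the variables, and sort
the terms according to which points of the two copies coincide. This
gives a sum of integrals
\[
\int f(x)f(x')\prod_{B\in\pi}c_{|B|}.
\]
Each is indexed by a partial matching of the two copies, whose matched
variables are identified, and by a partition $\pi$ of the resulting
variables. By the same cancellation, no unmatched variable is a
singleton of $\pi$.

A block consisting only of unmatched variables of one copy contributes
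zero, unless $j=m$ and the block is that entire copy. The only non-zero
term of this kind is $(\EE I_m(f))^2$. In every other term, each block
contains a variable of each copy, a matched variable counting for both.
Use $2|f(x)f(x')|\le f(x)^2+f(x')^2$, and integrate out the variables
absent from the remaining factor $f^2$. Each $|c_{|B|}|$ becomes a
summable function of at least one variable, so the result is the
integral of $f^2$ against a weight.
\end{proof}

In the next two lemmas, $T$ is a non-singular transformation with
Jacobian $J$ such that
\begin{equation}\label{eq:standing}
T_*\gcl\not\perp\gcl,\qquad J,\,1/J\in L^\infty,\qquad J-1\in L^2.
\end{equation}
For a function $a$ on $X^j$, write
$a^T(x_1,\dots,x_j)=a(Tx_1,\dots,Tx_j)$. We call $a$ \emph{almost
invariant} if, for some weight $W\ge1$,
\[
\int_{X^j}\frac{(a^T-a)^2}{W+W^T}<\infty.
\]
We shall repeatedly use the fact that, for summable $a$ and each $i$,
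\begin{equation}\label{eq:J}
\int_{X^j}|a^T|\,(J(x_i)-1)^2<\infty.
\end{equation}
To see it, integrate first over the variables other than $x_i$.

\begin{lemma}\label{lm:two}
Under \eqref{eq:standing}, there is a non-zero even function
$a\in L^1(X)$, with $0\le a\le1$, such that $a(x_1-x_2)$ is almost
invariant.
\end{lemma}

\begin{proof}
We first show that $c_m$ is almost invariant. Write
$T_*\lambda=(1-e)\lambda$, where $e=1-1/(J\circ T^{-1})\in L^2$. Let $f$
be a bounded function on $X^m$ with bounded support, and put
$\tilde f=f^{T^{-1}}$. Expanding $-\rho\,T_*\lambda$ as
$-\rho\lambda+\rho e\lambda$ gives
\[
I_m(f)(T^{-1}\gamma)=\sum_{A\subset\{1,\dots,m\}}
I_{|A|}(\tilde f_A)(\gamma),\qquad
\tilde f_A(x_A)=\int\tilde f(x)\prod_{i\notin A}\rho e(x_i)\,\rd x_i.
\]
By the Cauchy--Schwarz inequality,
$\tilde f_A^2\le C\int\tilde f^2\,\rd x_{A^c}$. So Lemma~\ref{lm:var}
provides a weight $W\ge1+|c_m|+W_m$, independent of $f$, such that
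\[
\int\Bigl(I_m(f)-\int\tilde fc_m\Bigr)^2\rd(T^{-1}_*\gcl)
\le\int\tilde f^2W\le C\int f^2W^T.
\]
Here $\int\tilde fc_m=\int fc_m^T\prod_iJ(x_i)$. Lemma~\ref{lm:test},
applied with $L=I_m(f)-\int fc_m$, gives
\[
\int_{X^m}\frac{\bigl(c_m^T\prod_iJ(x_i)-c_m\bigr)^2}{W+W^T}<\infty.
\]
Since $W^T\ge|c_m^T|$, the Jacobians can be removed by \eqref{eq:J}.
Thus $c_m$ is almost invariant.

Next we reduce the number of variables. Put $a_m=\min(1,|c_m|)$, and for
$j=m,\dots,3$ put
\[
a_{j-1}=\min(1,\alpha),\qquad
\alpha(x)=\int_Xa_j(x,y)^2\,\rd y,\quad x\in X^{j-1}.
\]
All the $a_j$ are symmetric, summable and non-zero, and $a_m$ is almost
invariant. Suppose that $a_j$ is almost invariant, with weight $W$. Set
$b(x,y)=a_j^T(x,y)\sqrt{J(y)}$, so that
$\alpha^T(x)=\int b(x,y)^2\,\rd y$. By \eqref{eq:J}, the function
\[
G(x)=\int_X\frac{(b-a_j)^2}{W+W^T}\,\rd y
\]
is integrable. Split $W=W'(x)+W''(x,y)$, where $W'$ collects the
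products in which $y$ forms a block on its own. Both $W'$ and
$\int W''\,\rd y$ are weights on $X^{j-1}$. Since $a_j$, $b$ and $1/J$
are bounded, there is a weight $\tilde W\ge1$ on $X^{j-1}$ such that
\[
(\alpha^T-\alpha)^2\le G\int_X(b+a_j)^2(W+W^T)\,\rd y
\le G\,(1+\alpha+\alpha^T)(\tilde W+\tilde W^T).
\]
For $t,t'\ge0$ we have
$(\min(1,t)-\min(1,t'))^2\le4(t-t')^2/(1+t+t')$. Hence $a_{j-1}$ is
almost invariant. By induction so is $a_2$, and we define $a$ by
$a_2(x_1,x_2)=a(x_1-x_2)$.
\end{proof}

\subsection{A Hilbert--Schmidt commutator}\label{sec:4.2}

For a function $\zeta$ on $X$, write $\zeta_x=\zeta(\cdot-x)$.

\begin{lemma}\label{lm:HS}
Under \eqref{eq:standing}, there is a non-zero real function
$\zeta\in L^2(X)$, with all derivatives in $L^2(X)$, such that
\[
\int_X\|U_T^{-1}\zeta_x-\zeta_{Tx}\|^2\,\rd x<\infty.
\]
\end{lemma}

\begin{proof}
Let $A$ be convolution with the function $a$ of Lemma~\ref{lm:two}, and
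put $\tilde A=U_TAU_T^{-1}$. Both operators are bounded and self-adjoint
on $L^2$. Both also map $L^1$ boundedly into $L^2$, because $a\in L^2$
and $U_T^{-1}$ is bounded on $L^1$. The difference $D=\tilde A-A$ has
the kernel
\[
D(x,y)=\sqrt{J(x)}\,a(Tx-Ty)\sqrt{J(y)}-a(x-y).
\]
By Lemma~\ref{lm:two} and \eqref{eq:J}, there are non-negative
$G\in L^2(X^2)$ and $K\in L^1(X)$ with
\[
|D(x,y)|\le G(x,y)\bigl(1+\sqrt{K(x-y)}+\sqrt{K(Tx-Ty)}\bigr).
\]
So $D(\cdot,y)$ is the sum of an $L^2$-function and an $L^1$-function,
each of norm at most $C\|G(\cdot,y)\|$. It follows that $AD$ and
$\tilde AD$ have square-integrable kernels. Therefore
$\tilde A^2-A^2=\tilde AD+(AD)^*$ is Hilbert--Schmidt.

Duhamel's formula gives
$\|\re^{\mathrm it\tilde A^2}-\re^{\mathrm itA^2}\|_{\mathrm{HS}}
\le|t|\,\|\tilde A^2-A^2\|_{\mathrm{HS}}$. By Fourier inversion,
$\phi(\tilde A^2)-\phi(A^2)$ is then Hilbert--Schmidt for every
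$\phi\in C_0^\infty(\RR)$. The Fourier transform $\hat a$ is real, even,
continuous and non-zero, and it vanishes at infinity. Choose a real
$\phi$ supported in $(0,\infty)$ with $\phi(\hat a^2)\not\equiv0$. Then
$\phi(\hat a^2)$ has compact support. Hence $\phi(A^2)$ is convolution
with a non-zero real even function $\zeta$, which lies in $L^2$ together
with all its derivatives.

Since $\phi(\tilde A^2)=U_T\phi(A^2)U_T^{-1}$, the row of the kernel of
$\phi(\tilde A^2)-\phi(A^2)$ with index $x$ is
$\sqrt{J(x)}\,U_T\zeta_{Tx}-\zeta_x$. Thus
$\int\|\sqrt{J(x)}\,\zeta_{Tx}-U_T^{-1}\zeta_x\|^2\,\rd x<\infty$. The
factor $\sqrt{J(x)}$ can be dropped because $\sqrt J-1\in L^2$.
\end{proof}

\subsection{Geometric rigidity}\label{sec:4.3}

The theorem of Friesecke, James and M\"uller \cite[Theorem~3.1]{FJM}
states the following for a ball $B\subset\RR^d$, $d\ge2$. For every
$F\in H^1(B;\RR^d)$ there is $O\in SO(d)$ such that
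\begin{equation}\label{eq:FJM}
\int_B|\nabla F-O|^2\,\rd x
\le C\int_B\dist(\nabla F,SO(d))^2\,\rd x.
\end{equation}
By scaling, $C$ depends only on $d$.

\begin{proposition}\label{pr:rigid}
Let $\zeta\ne0$ be a real function lying in $L^2(X)$ together with all
its derivatives. Let $Q$ be an orthogonal operator on $L^2(X)$, and let
$T:X\to X$ be a measurable map with
$\int\|Q\zeta_x-\zeta_{Tx}\|^2\,\rd x<\infty$. Then there are a
volume-preserving affine map $S$ and a field $w\in\dot H^1$ such that
$\min(1,|T-S-w|)\in L^2$.
\end{proposition}

\begin{proof}
The map $Z:X\to L^2$, $Z(x)=\zeta_x$, is smooth with bounded
derivatives. The Gram matrix of the vectors $\partial_iZ(x)$ is constant
and positive definite. The conclusion does not depend on the Euclidean
structure of $X$, so we choose linear coordinates in which this matrix
is $I$. The distance $\|Z(x)-Z(x')\|$ is a continuous function of
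$x-x'$. It is positive for $x\ne x'$, is asymptotic to $|x-x'|$ near
zero, and tends to $\sqrt2\,\|\zeta\|$ at infinity. Hence
\begin{equation}\label{eq:embed}
\min(1,|x-x'|)\le C\|Z(x)-Z(x')\|.
\end{equation}

\emph{Step 1: a smooth approximation of $T$.} Let $\delta_0>0$ be small,
and let $f\in L^2$ satisfy $\dist(f,Z(X))<\delta_0$. By
\eqref{eq:embed}, the points $x$ with $\|f-Z(x)\|\le\delta_0$ lie in one
ball of radius $C\delta_0$. On this ball, the Hessian of
$\frac12\|f-Z(x)\|^2$ equals $I-\langle f-Z(x),\nabla^2Z(x)\rangle$,
which is at least $I/2$. So there is a unique minimizer $\varPi(f)$.
Apply the implicit function theorem to the equations
$\langle f-Z(x),\partial_iZ(x)\rangle=0$. It shows that $\varPi$ is
smooth, with bounded first and second derivatives, on the
$\delta_0$-neighbourhood of $Z(X)$.

The function $x\mapsto\dist(QZ(x),Z(X))$ is Lipschitz and square
integrable, so it tends to zero at infinity. Hence there is a smooth map
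$F:X\to X$, with bounded first and second derivatives, that equals
$\varPi\circ Q\circ Z$ outside some ball $B$. Put
\[
Y=Z\circ F,\qquad r=QZ-Y.
\]
Outside $B$ we have $\|r(x)\|\le\|QZ(x)-Z(Tx)\|$. Therefore
$\int\|r(x)\|^2\,\rd x<\infty$, and \eqref{eq:embed} gives
\begin{equation}\label{eq:TF}
\min(1,|T-F|)\in L^2.
\end{equation}

\emph{Step 2: the strain of $F$ is square integrable.} The first and
second derivatives of $r$ are bounded. On almost every line parallel to
a coordinate axis, $r$ is square integrable, and hence tends to zero at
infinity. On such a line, integration by parts gives the
Gagliardo--Nirenberg bound
\[
\int_{-M}^M\|r'\|^4\le o(1)+3\sup\|r''\|
\Bigl(\int_\RR\|r\|^2\Bigr)^{1/2}
\Bigl(\int_{-M}^M\|r'\|^4\Bigr)^{1/2},\qquad M\to\infty.
\]
Consequently
$\int_X\|\partial_ir\|^4\,\rd x\le C\int_X\|r\|^2\,\rd x<\infty$.

Outside $B$, the minimizing property gives
$\langle\partial_iY,r\rangle=0$. Differentiating, we get
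$\langle\partial_iY,\partial_jr\rangle
=-\langle\partial_i\partial_jY,r\rangle$. As $Q$ is orthogonal,
\[
\delta_{ij}=\langle Q\partial_iZ,Q\partial_jZ\rangle
=(\nabla F^\top\nabla F)_{ij}
-2\langle\partial_i\partial_jY,r\rangle
+\langle\partial_ir,\partial_jr\rangle.
\]
Thus $\nabla F^\top\nabla F-I\in L^2$. This matrix function is
Lipschitz, so it also tends to zero at infinity.

\emph{Step 3: $\nabla F-O\in L^2$ for some orthogonal matrix $O$.} Let
$d\ge2$. The exterior of a ball is connected, so $\det\nabla F$ has
constant sign near infinity. After composing $F$ with a reflection if
necessary, Step~2 gives $\dist(\nabla F,SO(d))\in L^2$. Apply
\eqref{eq:FJM} on balls increasing to $X$, choose a convergent
subsequence of the rotations, and use Fatou's lemma.

Let $d=1$. Then $F'\to\sigma_\pm\in\{-1,1\}$ at $\pm\infty$, and
$F'-\sigma_\pm$ is square integrable on the corresponding half-line. If
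$\sigma_+\ne\sigma_-$, there are $x_n\to+\infty$ and $x_n'\to-\infty$
with $F(x_n)=F(x_n')$. Then
$\|Z(x_n)-Z(x_n')\|\le\|r(x_n)\|+\|r(x_n')\|\to0$, contrary to
\eqref{eq:embed}. So we may take $O=\sigma_+=\sigma_-$.

By (D1), $F(x)=Ox+b+w(x)$ with $b\in X$ and $w\in\dot H^1$. In view of
\eqref{eq:TF}, the map $Sx=Ox+b$ is as required.
\end{proof}

\subsection{The dichotomy}\label{sec:4.4}

\begin{theorem}\label{th:dich}
Assume the hypotheses of Theorem~\textup{\ref{th:qi}} and condition
\textup{(M)}. Let $T$ be any non-singular transformation of $X$. If
\begin{equation}\label{eq:factor}
T=S\circ T',\qquad T'\in\GG_2,\quad S\text{ affine},\quad S_*\gcl=\gcl,
\end{equation}
then $T_*\gcl\sim\gcl$. If $T$ has no such factorization, then
$T_*\gcl\perp\gcl$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{th:qi}. For the second,
suppose that $T_*\gcl\not\perp\gcl$. Corollary~\ref{cor:linear} and
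Lemma~\ref{lm:var} with $j=1$ show that $T\in\mathfrak A$.

Let $E$ be the union of the unit ball and the set
$\{J_T\notin[1/2,2]\}$. On the latter set,
$1+J_T\le C(\sqrt{J_T}-1)^2$. Hence $E$ and $TE$ have finite positive
measure. By the isomorphism theorem for non-atomic standard measure
spaces, there is a bijection $E\to TE$, up to null sets, with constant
Jacobian. Let $\tilde T$ equal this bijection on $E$ and equal $T$
elsewhere. Then $T^{-1}\circ\tilde T\in\GG_0$, so
$\tilde T_*\gcl\sim T_*\gcl$. Thus $\tilde T$ satisfies
\eqref{eq:standing}.

Lemma~\ref{lm:HS} and Proposition~\ref{pr:rigid} provide a
volume-preserving affine map $S$ and $w\in\dot H^1$ with
$\min(1,|\tilde T-S-w|)\in L^2$. The same holds for $T$, because
$\lambda(E)<\infty$. Hence $S^{-1}\circ T\in\GG_2$, and
Theorem~\ref{th:qi} gives $T_*\gcl\sim S_*\gcl$.

A stationary cluster process with ergodic centres is ergodic
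\cite[\S\,12.3]{DVJ}. So $\gcl$ and its affine image $S_*\gcl$ are
ergodic translation-invariant measures. They are not mutually singular,
and therefore they coincide.
\end{proof}

When correlations of all orders are available, the only exception is the
Poisson measure.

\begin{corollary}\label{cor:class}
Assume the hypotheses of Theorem~\textup{\ref{th:qi}}. Suppose that $\g$
is translation invariant and ergodic, that all $\tau_n$ are summable,
and that $N$ has moments of all orders. Then either $\gcl$ is Poisson
and its quasi-invariance group is $\mathfrak A$, or its quasi-invariance
group consists exactly of the maps \eqref{eq:factor}.
\end{corollary}

\begin{proof}
If $c_m\ne0$ for some $m\ge2$, then Theorem~\ref{th:dich} applies.
Otherwise the correlation functions of $\gcl$ are the constants
$\rho^n$. These determine the Poisson measure, whose group is
$\mathfrak A$ by \cite{Ta,DKR}.
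\end{proof}

The assumptions on $\g$ in this corollary hold for Poisson centres, and
for superstable potentials at low activity (see the Appendix). The next
statement shows that Theorem~\ref{th:qi} is optimal in its own
generality.

\begin{corollary}\label{cor:opt}
Suppose that a non-singular transformation $T$ leaves quasi-invariant
every measure $\gcl$ covered by Theorem~\textup{\ref{th:qi}}. Then
$T=S\circ T'$, where $T'\in\GG_2$ and $S$ is a translation. If $d\le2$,
then $T\in\GG_2$.
\end{corollary}

\begin{proof}
Take $V=0$. For $e\in X\setminus\{0\}$ and $t>0$, let the cluster
consist of the points $0$, $e$ and $3e$ in random order, displaced by
independent Gaussian vectors with covariance $tI$. Conditions (C2) and
(M) hold. One such measure gives a factorization \eqref{eq:factor}. For
all of them we then have $S_*\gcl\sim T_*\gcl\sim\gcl$, so
$S_*\gcl=\gcl$ by ergodicity.

The linear part $O$ of $S$ therefore preserves volume and the function
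$c_3(\bar y)=6z\int h_3(\bar y-x)\,\rd x$. So it preserves the law of
the cluster seen from its barycentre. Letting $t\to0$, we see that $O$
preserves the set $\{-4e/3,-e/3,5e/3\}$. This forces $Oe=e$. Since $e$
is arbitrary, $S$ is a translation. For $d\le2$, constant fields belong
to $\dot H^1$.
\end{proof}

\begin{example}
Let $d=2$, and consider the Thomas process: homogeneous Poisson centres,
each with a Poisson number of i.i.d.\ Gaussian points. For $\alpha>0$,
let $T$ rotate each $x$ about the origin through the angle
$(1+|x|^2)^{-\alpha/2}$. Since $J_T=1$, this map preserves the law of
the centres. At infinity,
\[
|Tx-x|\asymp|x|^{1-\alpha},\qquad|\nabla T-I|\asymp|x|^{-\alpha},
\qquad\nabla^2T=O(|x|^{-1-\alpha}).
\]
So $T\in\GG_1$ exactly when $\alpha>2$, and $T\in\GG_2$ when $\alpha>1$.

Conversely, suppose that $\min(1,|T-S-w|)\in L^2$ with $S$ affine and
$w\in\dot H^1$. After mollification we may take $w$ Lipschitz, and then
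$T-S-w\in L^2$. For a mollifier $\chi$ it follows that
$\chi*\nabla T-\nabla S\in L^2$. This forces $\nabla S=I$ and
$\alpha>1$. Hence $T_*\gcl\sim\gcl$ for $\alpha>1$, and
$T_*\gcl\perp\gcl$ for $0<\alpha\le1$.
\end{example}

\appendix
\section{Gibbs measures and correlation functions}
\renewcommand{\thesection}{A}

The \emph{correlation function} $\kappa_n$ of a point process is the
Lebesgue density of the mean counting measure of ordered $n$-tuples of
distinct points. The \emph{truncated correlation functions} $\tau_n$ are
determined recursively by
\begin{equation}\label{eq:trunc}
\kappa_n(x_1,\dots,x_n)=\sum_\pi\prod_{B\in\pi}\tau_{|B|}(x_B),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$.

The class $\GR(z,V)$ consists of the probability measures $\g$ on
$\varGamma_X$ that satisfy the Ruelle bound $\kappa_n\le R^n$, for some
$R$ and all $n$, and the DLR equation. The latter says that, given the
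configuration outside a bounded set $\varLambda$, the points in
$\varLambda$ have a density on $\bigsqcup_n\varLambda^n$ proportional to
$(z^n/n!)\prod\re^{-V(x-y)}$, the product being over the pairs that meet
$\varLambda$. Under (V) these products converge a.s., because the
intensity is bounded. Such measures satisfy the Nguyen--Zessin equation
\cite{NZ}: for measurable $H\ge0$,
\begin{equation}\label{eq:NZ}
\EE\sum_{x\in\gamma}H(x,\gamma\setminus\{x\})
=z\int_X\EE\Bigl(H(x,\gamma)\prod_{y\in\gamma}\re^{-V(x-y)}\Bigr)\rd x.
\end{equation}

If $V$ satisfies (V) and is superstable, then tempered Gibbs measures
exist for every $z$ and belong to $\GR(z,V)$ \cite{Ru2}. For
sufficiently small $z$ there is exactly one. It is translation invariant
and ergodic, and all its truncated correlation functions are summable;
see \cite[\S\,4.4]{Ru1} and \cite[\S\,5]{Ru2}.

\begin{lemma}\label{lm:corr}
If $V$ satisfies \textup{(V)} and $\g\in\GR(z,V)$, then \eqref{eq:corr}
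holds a.e.\ for some $R_1\ge R$.
\end{lemma}

\begin{proof}
Let $V\ge-M$ with $M\ge0$, and put $b=(\re^{-V}-1)_+\in L^1$. Apply
\eqref{eq:NZ} to the first point $x_1$ of an $n$-tuple. If
$x_2,\dots,x_n\in\gamma$ are the other points, then
\[
\prod_{y\in\gamma}\re^{-V(x_1-y)}\le\re^{-V(x_1-x_2)}\re^{(n-2)M}
\prod_{y\in\gamma\setminus\{x_2,\dots,x_n\}}\bigl(1+b(x_1-y)\bigr).
\]
Expanding the last product and using the Ruelle bound, we obtain
\[
\kappa_n(x_1,\dots,x_n)\le z\,\re^{-V(x_1-x_2)}\re^{(n-2)M}
\sum_{j\ge0}\frac{R^{n-1+j}\|b\|_{L^1}^j}{j!},
\]
which implies \eqref{eq:corr}.
\end{proof}

\begin{lemma}\label{lm:cum}
If $\tau_1,\dots,\tau_n$ are summable and $\EE N^n<\infty$, then the
truncated correlation function $c_n$ of $\gcl$ is summable.
\end{lemma}

\begin{proof}
Let $k_j$ be the $j$-th correlation function of a single cluster, so
that $\int k_j\le\EE N^j$. Sort $n$ points according to the clusters
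they belong to. This shows that the $n$-th correlation function of
$\gcl$ is
\[
\sum_\pi\int_{X^\pi}\kappa_{|\pi|}\bigl((x^B)_{B\in\pi}\bigr)
\prod_{B\in\pi}k_{|B|}(y_B-x^B)\,\rd x^B,
\]
where $x^B\in X$ is the centre of the block $B$. Substitute
\eqref{eq:trunc}, and group the terms by the resulting coarser partition
of $\{1,\dots,n\}$. It follows that $c_n$ is given by the same formula
with $\tau_{|\pi|}$ in place of $\kappa_{|\pi|}$. Each of its terms is
summable by Fubini's theorem.
\end{proof}

\end{document}
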